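\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gr}{\mathrm{Gr}}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\Large\bf The Birational Correspondence between Discrete Surfaces\\[4pt]
and Solitons of the KP-hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Miwa transformation is inverted. A generic solution of the Hirota equation on a lattice tetrahedron of size $n$ comes from exactly one $n\times n$ Wronskian $\tau$-function with $2n+2$ prescribed wave numbers. The KP times and a Moyal algebra therefore act on the lattice solutions themselves. The exceptional surfaces are determined, and sharp conditions for existence and uniqueness are found for lattices of any dimension.
\end{abstract}

PACS codes: 02.30.Ik \ 02.40.-k

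Keywords: Discrete conjugate net, KP-hierarchy, Miwa transformation, Hirota equation, Moyal algebra

\bigskip

A continuous integrable hierarchy produces a lattice equation when its solutions are sampled at suitable points. Sampling may lose information, and it may miss some lattice solutions. Only when neither happens can the symmetries of the hierarchy be regarded as symmetries of the lattice system.

The basic example is the Hirota bilinear difference equation (HBDE) \cite{Hirota}, which arises from the KP-hierarchy \cite{Sato} by the Miwa transformation \cite{Miwa}. Doliwa \cite{Doliwa} found that it governs Laplace sequences of discrete conjugate nets. Saito \cite{Saito} rewrote its lattice shifts as difference vector fields in the KP times, related their gauge covariant versions to the Moyal algebra, and concluded that the two geometries describe one object. His result is a dictionary between operators. It does not say which surfaces come from the hierarchy, or whether a surface determines its $\tau$-function, and he left open what the KP times do to a surface.

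The dictionary has since been much extended. Vertex operators of the multicomponent hierarchy were identified with the classical transformations of nets \cite{DMMMS}, HBDE was given an incidence geometry in every dimension \cite{Desargues}, and lattice evaluations of general $\tau$-functions were studied in \cite{AHH}. Where these works connect the hierarchy with the lattice, they go from the former to the latter.

We ask whether one can go back, uniquely and within the one-component hierarchy. On a lattice simplex this can be done, and we find exactly when.

We first fix the equation. Let $n\ge2$ and $N\ge4$, let $z_1,\dots,z_N\in\C$ be distinct, and put $z_{ji}=z_j-z_i$. Consider functions $T$ on the simplex
$$\{k\in\mathbb Z_{\ge0}^N:\ |k|:=k_1+\dots+k_N=n\}.$$
With $T_{ij}=T(k+e_i+e_j)$, HBDE reads
\begin{equation}\label{HBDE}
z_{ih}z_{lj}\,T_{hi}T_{jl}-z_{jh}z_{li}\,T_{hj}T_{il}+z_{lh}z_{ji}\,T_{hl}T_{ij}=0
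\end{equation}
for $h<i<j<l$ and $|k|=n-2$. For $N=4$ this is the usual equation in three independent variables, with three coefficients of sum zero. Let $\cH$ be the variety of nowhere vanishing solutions. A gauge transformation multiplies $T$ by $\prod_j\gamma_j(k_j)$, with arbitrary nowhere vanishing functions $\gamma_j$.

The geometry behind $\cH$ is the following. By a {\it frame} we mean a basis $v_1,\dots,v_n$ of $\C^n$, taken up to adding to each vector a combination of the earlier ones. Its flag is $F_s=\langle v_1,\dots,v_s\rangle$. For $N$ frames $v^1,\dots,v^N$ put
\begin{equation}\label{P}
P(k)=\det\big(v^1_1,\dots,v^1_{k_1},\ \dots,\ v^N_1,\dots,v^N_{k_N}\big),\qquad |k|=n.
\end{equation}
The frames, or their flags, are {\it in general position} if no $P(k)$ vanishes. It is known \cite{FG,GTZ} that $\cH$ is the space of such frames modulo $SL_n$, and that gauge classes are flags modulo $PGL_n$. Item 1 below recalls the proof.

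Take $N=4$. For $|k|=n-1$ let $Y(k)\in\mathbb P^{n-1}$ be the covector that kills all $v^j_s$ with $s\le k_j$. For $|k|=n-2$ the four points $Y(k+e_j)$ are collinear, as in \cite{Desargues}. Hence, for $|k|=n-3$, the quadrilateral $Y(k+e_i+e_j)$, $i\in\{1,2\}$, $j\in\{3,4\}$, is planar, and its opposite edges meet at $Y(k+e_1+e_2)$ and $Y(k+e_3+e_4)$. The layers $k_1+k_2=\mathrm{const}$ thus form a Laplace sequence of conjugate nets. Accordingly we call a gauge class in $\cH$, or a projective class of four flags in general position, a {\it discrete surface of size $n$}.

On the side of the hierarchy, fix $M\ge n$ wave numbers $\kappa_1,\dots,\kappa_M\in\C$, not necessarily distinct, with $\kappa_az_j\ne1$. Put
$$q(\kappa)=\prod_a(\kappa-\kappa_a),\qquad Q(x)=\prod_a(1-\kappa_ax),\qquad \xi(t,\kappa)=\sum_{r\ge1}t_r\kappa^r .$$
Let $\ell_1,\dots,\ell_n$ be independent linear functionals on $\C[\kappa]/(q)$. They apply to any function holomorphic near the $\kappa_a$. The Wronskian
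\begin{equation}\label{tau}
\tau(t)=\det\Big(\ell_a\big(\kappa^{b-1}e^{\xi(t,\kappa)}\big)\Big)_{a,b=1}^n
\end{equation}
is a KP $\tau$-function \cite{Sato,BFH}. For distinct $\kappa_a$ these are the solitons attached to $\Gr(n,M)$. For $q=\kappa^M$ they are the polynomial $\tau$-functions whose Young diagrams fit in an $n\times(M-n)$ rectangle. We write $\cG_M$ for the set of functions (\ref{tau}). It is the cone of nonzero vectors $\ell_1\wedge\dots\wedge\ell_n$, of dimension $n(M-n)+1$.

The group $GL_M$ acts transitively on $\cG_M$. Let $U$ be the operator $\ell\mapsto\ell(\kappa\,\cdot\,)$. Then $U^r$ generates the flow $t_r$. For $q=\kappa^M-1$, $U$ shifts the numbers $\ell(\kappa^s)$ cyclically. Let $R$ multiply them by $e^{2\pi is/M}$. The operators $J_{r,s}=e^{-\pi irs/M}U^rR^s$ span $\mathfrak{gl}_M$ and satisfy
\begin{equation}\label{Moyal}
[J_{r,s},J_{r',s'}]=2i\sin\frac{\pi(rs'-sr')}{M}\ J_{r+r',s+s'} .
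\end{equation}
This is the finite form \cite{FFZ} of the Moyal algebra, with deformation parameter $\pi/M$.

The two sides are joined by the Miwa transformation $t_r=\frac1r\sum_jk_jz_j^r$. It replaces $e^\xi$ in (\ref{tau}) by $\prod_j(1-z_j\kappa)^{-k_j}$ and gives a function $T(k)$. Let $\cG_M^\circ$ be the open set where $T$ has no zero on the simplex. We obtain the {\it Miwa map}
$$\Phi:\cG_M^\circ\longrightarrow\cH,\qquad \tau\longmapsto T .$$
Below, ``generic'' means outside a proper algebraic subset. The parameters $z_j$ and $\kappa_a$ are never assumed generic.

\begin{theorem}
\begin{itemize}
\item[(a)] A generic $T\in\cH$ lies in the image of $\Phi$ if and only if $2M\ge N(n+1)$.
\item[(b)] A generic $\tau\in\cG_M$ is the only point of its fibre if and only if $2M\le N(n+1)$.
\item[(c)] If $2M=N(n+1)$, there is a regular function $\Delta\not\equiv0$ on $\cH$ such that $\Phi$ is an isomorphism over $\cH^\circ=\{\Delta\ne0\}$. The inverse is obtained by solving the linear system (\ref{lin}) below. Where $\Delta=0$ the fibre is empty or infinite.
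\item[(d)] Every $T\in\cH$ lies in the image if and only if $M\ge(N-1)n+1$.
\end{itemize}
\end{theorem}

For surfaces the critical number is $M=2n+2$. The condition $\Delta=0$ will be seen to depend only on the flags and the $z_j$. We call the surfaces that satisfy it {\it exceptional}.

\begin{theorem}
Let $N=4$.
\begin{itemize}
\item[(a)] A generic discrete surface comes from $\cG_M^\circ$ if and only if $M\ge2n-1$. A generic $\tau\in\cG_M$ is determined up to a constant factor by its surface if and only if $M\le2n-2$.
\item[(b)] The exceptional surfaces form an irreducible hypersurface. The Miwa map with $M=2n-2$ sends $\Gr(n,2n-2)$ birationally to it.
\item[(c)] Fix $z_2,z_3,z_4$ and four generic flags. The surface is exceptional for exactly $\binom{n+1}{3}$ values of $z_1\in\C\setminus\{z_2,z_3,z_4\}$.
\end{itemize}
\end{theorem}

\begin{theorem}
Let $2M\ge N(n+1)$. The vector fields of $\mathfrak{gl}_M$ on $\cG_M$ all descend to rational vector fields on $\cH$ if and only if $2M=N(n+1)$. In that case they are regular on $\cH^\circ$ and span its tangent space at every point. They integrate to a birational action of $GL_M$ on $\cH$, which contains the KP flows and the lattice translations.
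\end{theorem}

The idea is that $\tau$ is a rational curve, and $T$ records its osculating frames at the points $z_j$. Recovering the curve is then a linear problem. We give the proofs in the following list.

\begin{enumerate}

\item Frames and flags:

Put $P(k)=W(k)T(k)$, where
\begin{equation}\label{W}
W(k)=\prod_{i<j}z_{ji}^{\,k_ik_j}\prod_jQ(z_j)^{k_j}.
\end{equation}
Then (\ref{HBDE}) becomes
\begin{equation}\label{oct}
P_{hi}P_{jl}-P_{hj}P_{il}+P_{hl}P_{ij}=0 .
\end{equation}
For the determinants (\ref{P}) this is the three-term Pl\"ucker relation.

Frames in general position have a normal form. The flags $F^1$ and $F^2$ are opposite, so $v^1$ has a unique representative $b_1,\dots,b_n$ with $b_s\in F^2_{n+1-s}$. A unique element of $SL_n$ takes it to the standard basis with the last vector multiplied by $P(ne_1)$. We may take $v^2_s=c_sb_{n+1-s}$. For $j\ge3$ there is a unique representative in which $v^j_s$ has no components along $b_1,\dots,b_{s-1}$.

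The $c_s$ are fixed successively by the values $P((n-s)e_1+se_2)$. The value $P(ae_1+(n-a-s)e_2+se_j)$ is then a known nonzero multiple of the minor of $(v^j_1,\dots,v^j_s)$ in rows $a+1,\dots,a+s$. This minor is of first degree in the component of $v^j_s$ along $b_{a+s}$. The coefficient is a nonzero minor of the same kind with $s-1$ columns. By induction on $s$, and on $a$ for fixed $s$, arbitrary nonzero values of $P$ on the triangular faces $(1,2,j)$ come from exactly one normal form.

Relation (\ref{oct}) with indices $1,2,i,j$ determines all other values by induction on $k_3+\dots+k_N$. So every $T\in\cH$ comes from exactly one normal form, whose entries are regular functions of $T$. Moreover $\cH$ is an open subset of a torus, and it contains $T\equiv1$. Counting the points of the faces gives
\begin{equation}\label{dim}
\dim\cH=\tfrac12Nn(n+1)-n^2+1,\qquad
\dim\cG_M-\dim\cH=n\big(M-\tfrac12N(n+1)\big).
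\end{equation}
Gauge transformations are the rescalings of the vectors $v^j_s$. A unique element of $PGL_n$ makes $F^1,F^2$ the standard opposite flags and $F^3_1$ the line of $(1,\dots,1)$. For $N=4$ the surfaces therefore form a variety of dimension $2n(n-1)-(n^2-1)=(n-1)^2$.

\item Rational curves:

Define $f=(f_1,\dots,f_n)$ by
$$f_a(x)=Q(x)\,\ell_a\Big(\frac1{1-\kappa x}\Big).$$
The sequences $\ell(\kappa^s)$ are exactly the solutions of the recurrence with characteristic polynomial $q$. Hence $\ell_a\mapsto f_a$ is an isomorphism onto the polynomials of degree $<M$. With $[x]=(x,x^2/2,\dots)$ we claim that
\begin{equation}\label{S}
S(x_1,\dots,x_n):=\frac{\det\big(f(x_1),\dots,f(x_n)\big)}{\prod_{i<j}(x_j-x_i)}
=\tau\Big(\sum_i[x_i]\Big)\prod_iQ(x_i).
\end{equation}
Indeed, at these times $(1-\kappa x_i)^{-1}=e^\xi\prod_{r\ne i}(1-\kappa x_r)$. Expanding the product in powers of $\kappa$ shows that $\det(f_a(x_i)/Q(x_i))$ is $\tau$ times a determinant depending only on the $x_i$. The case $q=\kappa^n$, $\tau=1$, in which $f$ is
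$$f^0(x)=(1,x,\dots,x^{n-1}),$$
identifies that determinant as $\prod_{i<j}(x_j-x_i)$.

Thus $\tau$ is equivalent to $f$ modulo $SL_n$. Letting $k_j$ of the $x_i$ tend to $z_j$ in (\ref{S}), we see that $W(k)T(k)$ is the determinant (\ref{P}) of the osculating frames
\begin{equation}\label{osc}
v^j_s=\frac{f^{(s-1)}(z_j)}{(s-1)!}.
\end{equation}
So $\Phi$ does take values in $\cH$. The curve $f^0$ has $S=1$, so $\cG^\circ_M$ is not empty. We call a polynomial vector {\it regular} if (\ref{osc}) is a basis for each $j$.

\item Linearisation of the inverse problem:

Take any $N$ frames and let $\theta^j_1,\dots,\theta^j_n$ be the basis dual to $v^j$. A curve $f$ has these osculating frames exactly when
\begin{equation}\label{lin}
\theta^j_a(f(x))=(x-z_j)^{a-1}+O\big((x-z_j)^a\big)\quad\text{for all }j,a .
\end{equation}
For $\deg f<M$ these are $\frac12Nn(n+1)$ linear equations in $nM$ unknowns. If the frames are the normal form of $T$, items 1 and 2 show that the solutions are in bijection with $\Phi^{-1}(T)$.

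To find the rank of the system we use the $\C[x]$-module
\begin{equation}\label{E}
E=\big\{g\in\C[x]^n:\ \theta^j_a(g)=O\big((x-z_j)^{a-1}\big)\text{ for all }j,a\big\},
\end{equation}
which depends only on the flags and the $z_j$. Its codimension in $\C[x]^n$ is $n\delta$, where
$$\delta=\tfrac12N(n-1).$$
A submodule of rank $n$ has a basis $g_1,\dots,g_n$ whose leading coefficient vectors are independent \cite{Forney}; any basis of least total degree will do. Let $d_1\le\dots\le d_n$ be the degrees. Then $\deg\sum c_ag_a=\max(\deg c_a+d_a)$ for polynomials $c_a$, and $\sum d_a=\deg\det(g_1,\dots,g_n)=n\delta$.

Put $Z(x)=\prod_j(x-z_j)$. The solutions of the homogeneous form of (\ref{lin}) are the $Zg$ with $g\in E$ and $\deg g<M-N$. Counting these, and comparing the numbers of equations and unknowns, we get
\begin{equation}\label{ker}
\dim\ker=\sum_a(M-N-d_a)_+,\qquad \dim\operatorname{coker}=\sum_a(d_a+N-M)_+ ,
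\end{equation}
where $y_+=\max(y,0)$.

\item Generic degrees:

We show that for generic flags
\begin{equation}\label{bal}
\lfloor\delta\rfloor\le d_1\le d_n\le\lceil\delta\rceil .
\end{equation}
By (\ref{ker}) these are maximal rank conditions, for $M=N+\lfloor\delta\rfloor$ and $M=N+\lceil\delta\rceil$. They are therefore open, and one example suffices. It need not be in general position.

We use coordinate flags. They are given by permutations $\sigma_j$ of $\{0,\dots,n-1\}$, and $E$ is the direct sum of the ideals generated by
\begin{equation}\label{mon}
\prod_j(x-z_j)^{\sigma_j(a)},\qquad a=0,\dots,n-1 .
\end{equation}
We need the sums $\sum_j\sigma_j(a)$ to differ by at most one. A pair of permutations $a$ and $n-1-a$ contributes a constant, which settles even $N$. For odd $N$ we also need one triple, and we borrow the classical construction of magic rectangles. Put $m=\lfloor n/2\rfloor$, $\sigma_1(a)=a$ and $\sigma_2(a)=a+m \bmod n$. For odd $n$, $\sigma_1+\sigma_2$ takes each of the values $m,m+1,\dots,3m$ once. For even $n$ it takes each of $m,m+2,\dots,3m-2$ twice. Ordering $\sigma_3$ oppositely to $\sigma_1+\sigma_2$ proves (\ref{bal}).

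The inequality $2M\ge N(n+1)$ says that $M-N\ge\delta$. The cokernel then vanishes generically. This proves the ``if'' part of Theorem 1(a). The ``only if'' parts of (a) and (b) follow from (\ref{dim}).

If $M-N=\delta$, the system is square. Let $\Delta$ be its determinant in the normal form. It is not identically zero by (\ref{bal}), and Cramer's rule gives a regular inverse of $\Phi$ over $\cH^\circ$. A singular linear system has no solution or infinitely many. This proves Theorem 1(c). We also record that
\begin{equation}\label{exc}
\Delta=0\iff d_1<\delta .
\end{equation}

\item Uniqueness:

Let $2M\le N(n+1)$, and let $V$ be the span of $f_1,\dots,f_n$. Write $S_V$ for (\ref{S}), which $V$ defines up to a factor. We show by induction on $n$ that a generic $V$ is determined by the ratios of the values of $S_V$ on the simplex. One value then fixes the scale of $\tau$. For $n=1$ this is Lagrange interpolation, since $M\le N$.

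Suppose first that $M-1\ge\delta$. The vector with components (\ref{mon}) has degree $<M$ and is regular. Its osculating flags are those of item 4, so $d_1\ge\lfloor\delta\rfloor\ge M-N$. These are open conditions on $f$. For generic $f$ the kernel in (\ref{ker}) is therefore zero, as required.

Suppose next that $M-1<\delta$. Then $2(M-1)\le Nn$, so the claim holds for the pair $(n-1,M-1)$. For $V$ coming from $\cG^\circ_M$ and $j=1,2$ put
$$V_j=\{u/(x-z_j):\ u\in V,\ u(z_j)=0\}\in\Gr(n-1,M-1).$$
Every $V'\in\Gr(n-1,M-1)$ arises by this formula from $V=\C\oplus(x-z_j)V'$. So $V_1$ and $V_2$ are generic when $V$ is. In a basis of $V$ with $f_2(z_j)=\dots=f_n(z_j)=0$, formula (\ref{S}) gives
\begin{equation}\label{rec}
S_V(z_j,x_2,\dots,x_n)=f_1(z_j)\,S_{V_j}(x_2,\dots,x_n).
\end{equation}
Hence the values of $S_V$ determine $V_1$ and $V_2$. The vectors $f(z_1)$ and $f(z_2)$ are independent, so $(x-z_1)V_1$ and $(x-z_2)V_2$ are distinct hyperplanes of $V$, and they span it. This proves Theorem 1(b).

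\item The worst case:

For all flags in general position we claim that
\begin{equation}\label{gap}
d_{r+1}-d_r\le N-2 .
\end{equation}
The argument adapts Bolibrukh's estimate for logarithmic connections; see \cite{AB} and \cite[Theorem 3.2.1]{GS}.

The vector $Zg_a'-d_ax^{N-1}g_a$ lies in $E$ and has degree at most $d_a+N-2$. If (\ref{gap}) fails, then for $a\le r$ it is a combination of $g_1,\dots,g_r$. The span of $g_1,\dots,g_r$ over $\C(x)$ is then stable under $d/dx$. Its reduced echelon basis is constant, because the derivatives lie in the span and vanish at the pivots. So $g_1\wedge\dots\wedge g_r$ is a constant $r$-vector times a polynomial $c(x)$ of degree $d_1+\dots+d_r$.

Any two flags $F^i,F^j$ are opposite. In a basis adapted to both, the $s$th component of an element of $E$ vanishes to order at least $s-1$ at $z_i$ and at least $n-s$ at $z_j$. A nonzero $r\times r$ minor in this basis gives
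$$\operatorname{ord}_{z_i}c+\operatorname{ord}_{z_j}c\ge r(n-1).$$
Summing over the pairs $i<j$ yields $d_1+\dots+d_r\ge r\delta$. This is impossible, since the mean of all the $d_a$ is $\delta$ and $d_r<d_{r+1}$.

From (\ref{gap}) we get $d_n\le\delta+\frac12(N-2)(n-1)=(N-1)(n-1)$. By (\ref{ker}), $\Phi$ is onto when $M\ge(N-1)n+1$.

To see that the bound is sharp, take the osculating frames of $f^0$ and double the vector $v^1_1$. The new frames are still in general position. Keep the dual bases of the old frames, so that $\theta^j_a(f^0(y))=(y-z_j)^{a-1}$. A curve $f$ with the new frames satisfies (\ref{lin}), except that $\theta^1_1(f(z_1))=2$. Define the covector $\theta_x$ by $\theta_x(f^0(y))=(y-x)^{n-1}$. For every $j$,
$$\theta_x=\sum_{a=1}^n\binom{n-1}{a-1}(z_j-x)^{n-a}\,\theta^j_a .$$
The alternating sum of these binomial coefficients is zero. Therefore the polynomial $\theta_x(f(x))$ vanishes to order at least $n$ at $z_2,\dots,z_N$, and to order exactly $n-1$ at $z_1$. Its degree is at most $M+n-2$. Hence $M+n-2\ge Nn-1$, which completes Theorem 1(d).

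\item Exceptional surfaces:

In this item and the next, $N=4$ and $\delta=2n-2$. A surface comes from $\cG_M^\circ$ exactly when $E$ contains a regular element of degree $<M$. For generic flags all $d_a$ equal $2n-2$, so there is none if $M\le2n-2$. An element $g\in E$ is regular when the coefficient of $(x-z_j)^{a-1}$ in $\theta^j_a(g)$ is nonzero for all $j,a$. None of these coefficients vanishes on all of $E$, so none vanishes on all of $g_1,\dots,g_n$. A generic constant combination of the $g_a$ is thus regular. This proves the first half of Theorem 2(a).

Let $\mathcal F$ be the variety of all quadruples of flags, of dimension $2n(n-1)$. Put
$$I=\{(F,g):\ F\in\mathcal F,\ 0\ne g\in E,\ \deg g\le2n-3\},$$
and let $\Theta$ be its image in $\mathcal F$. By (\ref{exc}), $\Theta$ is locally the zero set of one determinant. It is a proper subset and contains the flags of $f^0$, so it has pure codimension one. A regular $g$ determines its flags. The part $I_0$ of $I$ where $g$ is regular is therefore an open subset of $\C^{n(2n-2)}$, irreducible and of dimension $\dim\mathcal F$.

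We show that $I\setminus I_0$ has smaller dimension. Let the components of $g$ span a space $V$ of dimension $r$, whose elements vanish at $z_j$ to the orders $\alpha^j_0<\dots<\alpha^j_{r-1}$. We use the theorem of Eisenbud and Harris \cite[Theorem 2.3]{EH}: for any distinct points $z_j$, the spaces of polynomials with prescribed vanishing orders form a subset of the Grassmannian which is empty or has codimension $\sum_{j,s}(\alpha^j_s-s)$. Here the Grassmannian has dimension $r(2n-2-r)$. Given $V$, the vector $g$ depends on $rn$ parameters.

The Taylor coefficients of $g$ at $z_j$ of orders $\alpha^j_0,\dots,\alpha^j_{r-1}$ are independent. The one of order $\alpha$ must lie in $F^j_{\alpha+1}$, where $F^j_s=\C^n$ for $s\ge n$. Since $GL_n$ is transitive on flags and on independent $r$-tuples, this has codimension $\sum_s(n-1-\alpha^j_s)_+$ as a condition on $F^j$. So the dimension of this stratum of $I$, less $\dim\mathcal F$, is at most
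\begin{align*}
&r(3n-2-r)-\sum_{j,s}\big[(\alpha^j_s-s)+(n-1-\alpha^j_s)_+\big]\\
&\qquad\le r(3n-2-r)-4\sum_{s=0}^{r-1}(n-1-s)=-r(n-r).
\end{align*}
The first line can be zero only if $r=n$ and all $\alpha^j_s\le n-1$, which means that $g$ is regular.

The fibres of $I\to\Theta$ are vector spaces with the origin removed, and $I\setminus I_0$ is invariant under scaling of $g$. Its image thus has dimension less than $\dim\Theta$. It follows that the image of $I_0$ is dense in $\Theta$, so $\Theta$ is irreducible. Since $\dim I_0=\dim\Theta+1$, the generic fibre consists of the multiples of a single $g$. Dividing by $GL_n$ gives Theorem 2(b).

This also proves the second half of Theorem 2(a) for $M=2n-2$. For $M<2n-2$ we pass to $(n-1,M-1)$ as in item 5. This is allowed because, by (\ref{rec}), the gauge class of the values of $S_V$ determines those of $S_{V_1}$ and $S_{V_2}$. For $M\ge2n-1$ uniqueness fails, since $\dim\Gr(n,M)>(n-1)^2$.

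\item Exceptional Miwa parameters:

Let $D(z_1)$ be the determinant of the square system (\ref{E}) with $\deg g<2n-2$, its rows being Taylor coefficients. Changing coordinates in $\C^n$, or the bases adapted to the flags, multiplies $D$ by a nonzero constant.

We need two elementary facts about confluent Vandermonde matrices. Consider the $\mu$ rows that give the first $\mu$ Taylor coefficients at $z_1$ of a scalar polynomial of degree $<K$. Their maximal minors have degree at most $\mu(K-\mu)$ in $z_1$. If we add $\mu'$ such rows at $z_j$, the maximal minors are divisible by $(z_1-z_j)^{\mu\mu'}$.

Apply Laplace expansion in coordinates adapted to $F^1$ and $F^j$, which are generically opposite. The $n$ components have $\mu=0,\dots,n-1$ and $\mu'=n-1-\mu$. We find
$$D(z_1)=\widetilde D(z_1)\prod_{j=2}^4(z_1-z_j)^{\sum_\mu\mu(n-1-\mu)},$$
where $\widetilde D$ is polynomial in $z_1$ and the $\theta^j_a$, and
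$$\deg_{z_1}\widetilde D\le\sum_{\mu=0}^{n-1}\big[\mu(2n-2-\mu)-3\mu(n-1-\mu)\big]=\binom{n+1}3 .$$
Having this many distinct zeros outside $\{z_2,z_3,z_4\}$, without vanishing identically, is then an open condition. So we need only one example.

We first study a problem in $\C^2$. For $\nu\ge1$ and covectors $\eta_1,\dots,\eta_4$, let $D_\nu(z_1)$ be the determinant of
\begin{equation}\label{two}
u\in\C[x]^2,\qquad\deg u<2\nu,\qquad\eta_j(u)=O\big((x-z_j)^\nu\big).
\end{equation}
Its degree is at most $\nu^2$. If $\eta_1=\eta_2$ is independent of $\eta_3=\eta_4$, it is a nonzero multiple of $(z_1-z_2)^{\nu^2}$. For generic $\eta_j$ it therefore has degree $\nu^2$, and its zeros avoid any given finite set not containing $z_2$.

Now let the $\eta_j$ be pairwise independent. If $z_1=z_2$, a solution has the form $u=(x-z_2)^\nu\tilde u$ with $\deg\tilde u<\nu$. Then $\eta_3(\tilde u)=\eta_4(\tilde u)=0$, so $u=0$. Thus $D_\nu(z_2)\ne0$, and likewise at $z_3$ and $z_4$.

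Every zero $z_1$ of $D_\nu$ is simple. To see this let $u\ne0$ solve (\ref{two}). Its direction is not constant, for otherwise it would vanish to order $\nu$ at three of the points. So $\det(u,u')$ is nonzero. It is divisible by $Z^{\nu-1}$ and has degree at most $2\deg u-2$. Hence
\begin{equation}\label{wr}
\deg u=2\nu-1,\qquad\det(u,u')=cZ^{\nu-1},\quad c\ne0 .
\end{equation}
The determinant of two solutions is divisible by $Z^\nu$ and has degree at most $4\nu-2$, so it vanishes. Their leading vectors are then parallel. Some combination has degree $<2\nu-1$, and it is zero by (\ref{wr}). The kernel is thus one-dimensional.

Let $A(z_1)$ be the matrix of (\ref{two}). At a multiple zero of corank one there is a vector $w$ with $Aw+A'u=0$. This means that $\deg w<2\nu$ and
$$\eta_1(w+u')=O\big((x-z_1)^\nu\big),\qquad\eta_j(w)=O\big((x-z_j)^\nu\big)\quad(j=2,3,4).$$
Then $\det(u,w)$ is divisible by $Z^\nu/(x-z_1)$, of degree $4\nu-1$, so it vanishes. But now $\det(u,u')=\det(u,w+u')$ is divisible by $(x-z_1)^\nu$, contrary to (\ref{wr}).

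Finally split $\C^n$ into planes labelled by the integers $0\le\mu<(n-1)/2$, with one more line if $n$ is odd. On the plane $\mu$ choose covectors $\eta_j$, put $\theta^j_{n-\mu}=\eta_j$, and let $\theta^j_{\mu+1}$ complete it to a basis of covectors of that plane. The line carries the middle covectors and contributes no solution of degree $<2n-2$. In the plane $\mu$, the substitution $g=Z^\mu u$ turns (\ref{E}) into (\ref{two}) with $\nu=n-1-2\mu$. Choose the $\eta_j$ generically, one plane after another, so that the zeros are all different. Their number is
$$(n-1)^2+(n-3)^2+\dots=\binom{n+1}3 .$$
This proves Theorem 2(c).

\item The Moyal algebra and the KP times:

If $2M=N(n+1)$, we carry the transitive action of $GL_M$ to $\cH$ by Theorem 1(c). Explicitly, given $T\in\cH^\circ$, solve (\ref{lin}) for $f$, apply the group element to each component, and read off the new $T$ from (\ref{osc}), (\ref{P}) and (\ref{W}). On polynomials $U$ acts by
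$$Uf=\frac{f(x)-f(0)Q(x)}{x}.$$
The KP flows and the translation $T(k)\mapsto T(k+e_i-e_j)$ are given respectively by
\begin{equation}\label{flows}
f\mapsto\exp\Big(\sum_rt_rU^r\Big)f,\qquad f\mapsto\frac{1-z_jU}{1-z_iU}\,f .
\end{equation}
Here $T$ is continued outside the simplex by its unique $\tau$-function.

Conversely, suppose that all the vector fields descend, and take a generic $\tau$. If $A\in\mathfrak{gl}_M$ satisfies $A\tau=0$, then $d\Phi_\tau$ intertwines the linearisation of its vector field at $\tau$ with that of the descended field at $\Phi(\tau)$. So $\ker d\Phi_\tau$ is stable under $A$.

Write $\tau=\ell_1\wedge\dots\wedge\ell_n$ and complete the $\ell_a$ to a basis. A tangent vector has the form
$$w=c\,\tau+\sum_{a\le n<b}c_{ab}\,\tau_{ab},$$
where $\tau_{ab}$ is $\tau$ with $\ell_a$ replaced by $\ell_b$. The matrix unit that sends $\ell_b$ to $\ell_a$ kills $\tau$ and sends $w$ to $c_{ab}\tau$. A nonzero kernel would therefore contain $\tau$. But $\Phi$ is linear, so $d\Phi_\tau(\tau)=\Phi(\tau)\ne0$. Hence $\dim\cG_M\le\dim\cH$, and (\ref{dim}) gives $2M\le N(n+1)$. This proves Theorem 3.

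\end{enumerate}

The correspondence of \cite{Saito} has thus become an isomorphism between dense open sets of solutions. For surfaces of size $n$ the partner of HBDE is the cone over $\Gr(n,2n+2)$, and no other number of wave numbers works. Formula (\ref{flows}) answers Saito's question on the two sets of variables in this setting. The $t_r$ are commuting rational flows computed from the lattice data alone, and the lattice translations belong to the same commutative subgroup of $GL_M$. In the smallest case $n=2$, the ``surface'' is four points on a line. It is exceptional exactly when their cross ratio equals that of $z_1,\dots,z_4$.

These results concern complex solutions on a finite simplex. The flows depend on the chosen $z_j$ and $\kappa_a$, and they act on a surface together with its gauge. We prove nothing about the limit $n\to\infty$, or about which real surfaces give solitons without singularities.

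Several other works are close in spirit. Kodama and Williams \cite{KW} solve a different inverse problem, recovering a totally nonnegative point of the Grassmannian from the contour plot of its soliton. Fraser \cite{Fraser} relates $\Gr(n,rn)$ to configurations of $2r$ affine flags by a quasi-isomorphism of cluster structures. His two spaces have different dimensions, and his maps are not the Miwa map. Doliwa and Siemaszko \cite{DS} obtain special solutions of HBDE from Hermite--Pad\'e approximation, which is a linear problem of the same general kind as (\ref{lin}). Lastly, $E$ with the operator $d/dx$ is a logarithmic connection with trivial monodromy, and $\Delta=0$ is an instance of the divisor of Malgrange \cite{Malgrange}. The simplicity of the zeros in item 8 has a familiar counterpart for the $\tau$-function of the sixth Painlev\'e equation. The number $\binom{n+1}3$ is also the number of equations (\ref{HBDE}) on the tetrahedron, and a direct explanation of this would be welcome.

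\end{document}
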